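# The escaping set of a ball bouncing in a weak potential: zero area and critical Hausdorff gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ball bounces on a periodically moving plate in the potential $x^\alpha$, $0<\alpha<1$. De Simoi proved that, in the static wall model, the orbits whose energy tends to infinity form a set of Hausdorff dimension 2. We show that this set has zero area for every $\alpha<1$. This proves Dolgopyat's conjecture for that model, previously known for $\alpha<2/3$. We also sharpen the dimension theorem for every $\alpha<1$. For $\alpha<1/2$ the critical gauge is $r^2(\log 1/r)^{1/2}$ in the static wall model and $r^2\log\log(1/r)$ in the exact mechanical model. In both models the oscillatory orbits have dimension 2.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\phi:\mathbb T\to(0,\infty)$ be the height of the plate. Put
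$$f=2\phi',\qquad \sigma^2=\int_{\mathbb T}f^2,\qquad \gamma=\frac2\alpha-1>1,\qquad T(v)=c_0v^\gamma\quad(c_0>0).$$
The **static wall model** of [DS09, DS13] is the injective, area-preserving map
$$F(t,v)=\big(t+T(v),\ v+f(t+T(v))\big),\qquad t\in\mathbb T,\ v>0.\tag{1}$$
The **exact model** is the collision map of the mechanical system itself, restricted to transversal collisions (see §3).

Write $(t_n,v_n)=F^n(t_0,v_0)$. In either model the **escaping set** $\mathcal E$ consists of the points whose forward orbit is defined and satisfies $v_n\to\infty$. An orbit is **oscillatory** if $\liminf v_n<\limsup v_n=\infty$.

### Previous results

For $\alpha=1$ the escaping set can have infinite area (Pustylnikov [Pu]). For $\alpha<1$ and sinusoidal $\phi$, the best results I know are the following.

* Dolgopyat [Do] proved that $\mathcal E$ has zero area for $\alpha<1/3$ ($\gamma>5$). He conjectured that this holds for all $\alpha<1$.
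* De Simoi [DS09, Theorem A] proved $\dim_H\mathcal E=2$ for (1) and all $\alpha<1$, and remarked that the proof adapts to the exact model. He left the existence and abundance of oscillatory orbits open.
* De Simoi [DS13] stated Dolgopyat's conjecture for (1) and proved it for $\alpha<2/3$ ($\gamma>2$). He noted that Dolgopyat's original strategy reaches $\gamma>3$. He also noted that both proofs need a critical set of finite area, which is impossible for $\gamma\le4/3$, where the elliptic islands have infinite total area.

### New results

**Theorem 1.** *In the static wall model $\mathcal E$ has zero area for every $\alpha<1$ and every $\phi\in C^2$ with $\phi''\neq0$ almost everywhere. The same holds if $T$ is any $C^1$ function such that $T'\to\infty$ and $\log T'$ is uniformly continuous near $\infty$.*

This covers every nonconstant analytic motion of the plate. By Pustylnikov's result it does not extend to $\alpha=1$.

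For the next two theorems, assume that $\phi$ is $C^\infty$ and that $\phi''$ has only simple zeros. Every sinusoid qualifies. Let $\mathcal H[\Psi]$ denote the Hausdorff measure with gauge function $r^2\,\Psi(\log(1/r))$.

**Theorem 2.**

**(a)** *In the static wall model,*
$$\mathcal H[x^s](\mathcal E)=0\quad\text{if } 0\le s<\min(\tfrac12,1-\alpha),\qquad \mathcal H[x^s](\mathcal E)=\infty\quad\text{if }\alpha<\tfrac12,\ s>\tfrac12 .$$

**(b)** *In the exact model with $\alpha<1/2$,*
$$\mathcal H[(\log x)^s](\mathcal E)=0\quad\text{if }0\le s<1,\qquad \mathcal H[(\log x)^s](\mathcal E)=\infty\quad\text{if }s>1 .$$
*In particular $\mathcal E$ has zero area.*

**(c)** *In both models, if $1/2\le\alpha<1$ and $2\alpha-1<s<1$, then $\mathcal H[\exp(x^s)](\mathcal E)=\infty$.*

All these gauges have the form $r^{2-o(1)}$. So for every $\alpha<1$ the lower bounds strictly strengthen Theorem A of [DS09]. Parts (a) and (b) also show that the static wall approximation changes the fine size of the escaping set.

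**Theorem 3.** *In both models and for every $\alpha<1$ there are $c,C,a_*>0$ with the following property. Suppose that $a_n\ge a_*$, $|a_{n+1}-a_n|\le c$ and $\frac1n\sum_{k<n}\log a_k\to\infty$. Then*
$$\dim_H\{(t_0,v_0):\ |v_n-a_n|\le C\text{ for all }n\ge0\}=2 .$$
*In particular the oscillatory orbits form a set of dimension 2.*

For $1/2\le\alpha<1$, I do not determine the critical gauge, and I do not prove zero area in the exact model.

### Methods and credit

Theorem 1 uses no critical set and no long-time estimate. An escaping set of positive area would carry area of order $N$ across every high level in $N$ steps. But for fixed $N$ the kicks become independent at high energy, so only $O(\sqrt N)$ can cross.

This argument is in the spirit of recurrence criteria for cocycles [At], and of the criterion in [DD], which requires an ergodic limit map. Finite-time mixing for standard maps with large parameter was studied by Blumenthal [Bl].

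Theorems 2 and 3 use standard pairs and a growth lemma, as in [CD, Do, DS13], together with Lyapunov functions and Doob's $h$-transform. Escaping and oscillatory sets of full dimension were found for a different, piecewise smooth model in [DD]. Gauge functions for escaping sets are familiar in complex dynamics [Pe]. That static wall approximations miss a drift term is known in the physics literature [Ka].

## 2. Proof of Theorem 1

Here $f\in C^1$, $\int f=0$ and $f'\ne0$ almost everywhere. Put $M=\max|f|$, and write $|\cdot|$ for Lebesgue measure.

**Lemma 1.** *Fix $N\ge0$, $t_0$ and a compact interval $I$. Let $v_0=V+y$. As $V\to\infty$, the image of Lebesgue measure on $I$ under $y\mapsto(y,t_1,\dots,t_N)$ converges weakly to Lebesgue measure on $I\times\mathbb T^N$.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. It suffices to show that, for continuous $H$ and integers $k\neq0$,
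$$\int_IH(y,t_1,\dots,t_{N-1})\,e^{2\pi ikt_N}\,dy\to0.\tag{2}$$
Fix $\delta>0$ and let $\Omega_\delta=\{y:|f'(t_j)|\ge\delta\text{ for }1\le j<N\}$. Below, $o(1)$ refers to $V\to\infty$ and is uniform for $y$ in a bounded neighbourhood of $I$.

Lift the $t_j$ to real functions of $y$. Their derivatives satisfy
$$t_0'=0,\quad v_0'=1,\quad t_{j+1}'=t_j'+T'(v_j)v_j',\quad v_j'=v_{j-1}'+f'(t_j)t_j'.$$
Since $T'\to\infty$, induction on $j$ gives, on $\Omega_{\delta/2}$ and for $1\le j<N$,
$$v_{j-1}'=o(|t_j'|),\qquad v_j'=(1+o(1))f'(t_j)t_j',\qquad t_{j+1}'=(1+o(1))T'(v_j)f'(t_j)t_j' .$$
Consequently, on $\Omega_{\delta/2}$,
$$t_N'=(1+o(1))\,T'(v_0)\prod_{j=1}^{N-1}T'(v_j)f'(t_j),\qquad |t_j'|+|v_j'|=o(|t_N'|)\quad(0\le j<N).\tag{3}$$

Start at $y_0\in I\cap\Omega_\delta$ and move $y$ in either direction. As long as $y\in\Omega_{\delta/2}$ and $t_N$ has changed by at most 1, the function $t_N$ is monotone. By (3), the quantities $y,t_j,v_j$ with $j<N$ have then changed by $o(1)$. Since $f'$ is uniformly continuous, $y$ cannot leave $\Omega_{\delta/2}$ before $t_N$ has changed by 1.

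Hence $y_0$ lies in an interval $J\subset\Omega_{\delta/2}$ of length $o(1)$ which $t_N$ maps diffeomorphically onto some $[m,m+1]$, $m\in\mathbb Z$. Distinct intervals of this kind have disjoint interiors.

On $J$ the function $H$ is constant up to $o(1)$. By (3) and the uniform continuity of $f'$ and $\log T'$, the derivative $t_N'$ is constant on $J$ up to a factor $1+o(1)$. Changing variables to $t_N$ shows that $J$ contributes $o(|J|)$ to (2). At most two of the intervals $J$ protrude from $I$.

The upper limit of the modulus of (2) is therefore at most
$$\|H\|_\infty\limsup_{V\to\infty}|I\setminus\Omega_\delta|\le\|H\|_\infty\,N\,|I|\,\big|\{|f'|\le\delta\}\big|,$$
by the induction hypothesis. Let $\delta\to0$. ∎

Let $X_{N,V}=\{(t_0,v_0):v_0\le V<v_N\}$. For large $V$,
$$|X_{N,V}|=\int_{\mathbb T}\Big|\Big\{y\in[-NM,0]:\ y+\sum_{j=1}^Nf(t_j)>0\Big\}\Big|\,dt_0 .$$
The set $\{y+\sum f(t_j)=0\}$ is null in $[-NM,0]\times\mathbb T^N$. So Lemma 1, dominated convergence and Cauchy–Schwarz give
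$$\lim_{V\to\infty}|X_{N,V}|=\int_{\mathbb T^N}\Big(\sum_{j=1}^Nf(t_j)\Big)^+dt_1\cdots dt_N\le\sigma\sqrt N.\tag{4}$$

For $R\in\mathbb N$ let
$$W_R=\{x\in\mathcal E:\ v_0\le R<v_n\text{ for all }n\ge1\}.$$
Since $F$ is injective, the sets $F^nW_R$, $n\ge0$, are pairwise disjoint.

Let $V>R+NM$ and $x\in W_R$. For each $i\in\{0,\dots,N-1\}$, the sequence $v_i,v_{i+N},v_{i+2N},\dots$ starts below $V$ and tends to infinity. So $F^nx\in X_{N,V}$ for some $n\equiv i\pmod N$. Thus the orbit of $x$ visits $X_{N,V}$ at least $N$ times, and
$$N|W_R|\le\sum_{n\ge0}|W_R\cap F^{-n}X_{N,V}|=\sum_{n\ge0}|F^nW_R\cap X_{N,V}|\le|X_{N,V}|.$$
By (4), $|W_R|\le\sigma/\sqrt N$ for every $N$, so $|W_R|=0$. Every escaping orbit meets some $W_R$. Hence $\mathcal E\subset\bigcup_{R,n}F^{-n}W_R$ is null. ∎

**Corollary.** *Under the hypotheses of Theorem 1, every invertible area-preserving map of the half-cylinder that agrees with (1) for large $v$ is conservative.*

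*Proof.* An escaping orbit eventually follows (1), so the escaping set is null. If $W$ is wandering, then $\sum_n|W\cap F^{-n}\{v\le R\}|\le R$ for every $R$. Hence almost every point of $W$ escapes, and $|W|=0$. ∎

## 3. A common form for the two models

From now on $T(v)=c_0v^\gamma$, and $f$ is smooth with $|f'|+|f''|>0$. Put $d=1$ for the static wall model and $d=2$ for the exact model.

**Lemma 2.** *In suitable coordinates on a region $\{v\ge v_*\}$, the map $F$ is injective, preserves $d\mu=v^{d-1}dt\,dv$, and has the form*
$$F(t,v)=\big(\theta+\xi(\theta,v),\ v+\Delta(\theta,v)\big),\qquad\theta=t+T(v).$$
*Here $\xi$ and $\Delta-f$ are smooth functions of $(\theta,1/v)\in\mathbb T\times[0,1/v_*]$ that vanish at $1/v=0$, and*
$$\int_{\mathbb T}\Delta(\theta,v)\,d\theta=\frac{(d-1)\sigma^2}{2v}+O(v^{-2}).\tag{5}$$

*Proof.* For (1), take $\xi=0$ and $\Delta=f$.

In the exact model, extend each free flight down to height 0. Label it by its energy $v^2/2$ and the time $t$ at which it leaves height 0. By scaling, it returns to height 0 at time $\theta=t+c_0v^\gamma$, for a constant $c_0=c_0(\alpha)$. The travel time between heights $0$ and $y$ is
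$$T_0(y,v)=\int_0^y(v^2-2x^\alpha)^{-1/2}dx=y/v+O(v^{-3}).$$
This is smooth in $(y,1/v)$ for $y$ near the range of $\phi$.

For large $v$ the flight ends at the unique time $t_c$ with $t_c+T_0(\phi(t_c),v)=\theta$. Thus $t_c=\theta-\phi(\theta)/v+O(v^{-2})$. The incoming speed is $w=(v^2-2\phi(t_c)^\alpha)^{1/2}$, and the outgoing speed is $w+f(t_c)$. So the next flight has coordinates
$$\tilde v=\big(v^2+2wf(t_c)+f(t_c)^2\big)^{1/2}=v+f(t_c)+O(v^{-2}),\qquad\tilde t=t_c-T_0(\phi(t_c),\tilde v).$$
Smoothness follows from the implicit function theorem. Moreover $\Delta=f-\phi f'/v+O(v^{-2})$ and $-\int\phi f'=\int\phi'f=\sigma^2/2$, which gives (5).

Both $v\,dt\wedge dv$ and $\tilde v\,d\tilde t\wedge d\tilde v$ equal $(w+\phi'(t_c))\,dt_c\wedge dw$, so $\mu$ is preserved. Injectivity holds because the motion can be run backwards uniquely. ∎

Let $B$ be a bound for $|f|$ and $|\Delta|$. In both models $F$ is a local diffeomorphism wherever it is defined. Local diffeomorphisms preserve the null sets of our Hausdorff measures, so the choice of coordinates does not matter.

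## 4. A Markov chain of curves

Fix $\delta_0\in(0,1)$ so small that $\max f>4\delta_0$ and $\min f<-4\delta_0$. Require also that $\mathbb T$ is a finite union of arcs on each of which either $|f'|\ge2\delta_0$ or $|f''|\ge2\delta_0$.

A **pair** $\ell=(I,\psi,\rho)$ consists of a compact interval $I$ with $0<|I|\le1$, a function $\psi$ on $I$, and a probability density $\rho$ on $I$, such that
$$|\psi'-f'|\le\delta_0,\qquad|\psi''-f''|\le\delta_0,\qquad|(\log\rho)'|\le1/|I| .$$
In particular $e^{-1}\le|I|\rho\le e$. We regard $\ell$ as a probability measure on the graph $v=\psi(t)$. The pair is **full** if $|I|=1$ and **short** otherwise. Its **height** is $Y=Y(\ell)=\int\psi\rho$, and we put $K=Y^{\gamma-1}$.

For example, the curve $\Gamma_V=\{v=V+f(t)\}$ with uniform density is a full pair of height $V$.

Fix $\varepsilon\in(0,1/2)$. Constants may depend on $\varepsilon$ but not on the pair. All heights are assumed large, and $o(1)$ refers to $Y\to\infty$.

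For a pair $\ell$ put $g(t)=t+T(\psi(t))$. Then
$$g'=1+T'(\psi)\psi',\qquad g''=T'(\psi)\psi''+O(K/Y).$$
So $|g'|,|g''|\le CK$. On the two kinds of arcs above we have $|g'|\asymp K$ and $|g''|\asymp K$ respectively. On arcs of the second kind, discard $\{|g'|<K^\varepsilon\}$ and cut the rest where $|g'|=2^jK^\varepsilon$. This gives the following partition.

> **(P)** Apart from a discarded set of length $O(K^{\varepsilon-1})$, $I$ is partitioned into finitely many intervals $J$. Each has a scale $\lambda\in\{2^jK^\varepsilon:j\ge0\}$ such that $|g'|\asymp\lambda$ on $J$ and $|J|\le C\lambda/K$. At most $C$ intervals have any given scale.

**Lemma 3.** *If $\ell$ is full, $\omega\in C(\mathbb T)$ and $w\in C^1(I)$, then*
$$\Big|\int_Iw\cdot\Big(\omega\circ g-\int_{\mathbb T}\omega\Big)\rho\,dt\Big|\le CK^{-1/2}\|\omega\|_\infty\|w\|_{C^1}.$$

*Proof.* Normalise both norms to 1. The discarded set and the intervals with $\lambda<\sqrt K$ have total length $O(K^{-1/2})$. On any other $J$, integrate by parts using a periodic primitive of $\omega-\int\omega$. The result is $O(1/\lambda+|J|K/\lambda^2)=O(1/\lambda)$. Sum over the scales $\lambda\ge\sqrt K$. ∎

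**Lemma 4.** *Let $\ell$ be a pair. After discarding mass at most $CK^{\varepsilon-1}/|I|$, one can partition $I$ into finitely many intervals $J_j$, of masses $p_j$, with the following properties. The map $F$ sends the normalised restriction of $\ell$ to $J_j$ to a pair $(I_j,\psi_j,\rho_j)$, and expands the $t$-coordinate by at least $K^{\varepsilon/2}$. Moreover*
$$\sum_{\rm short}\frac{p_j}{|I_j|}\le\frac{CK^{-\varepsilon}}{|I|}.\tag{6}$$
*If $\ell$ is full, then also $\sum_{\rm short}p_j\le CK^{-1/2}$.*

*Proof.* Take $J$ from (P), and define $\chi$ on $g(J)$ by $\chi\circ g=\psi$. Differentiating $T(\chi(\theta))=\theta-g^{-1}(\theta)$ gives
$$T'\chi'=1-1/g',\qquad T'\chi''+T''\chi'^2=g''/g'^3 .$$
Hence $\chi'=O(1/K)$ and $\chi''=O(\lambda^{-3}+K^{-2})$. Both are $o(1)$.

By Lemma 2, the map $A(\theta)=\theta+\xi(\theta,\chi(\theta))$ is $o(1)$-close to the identity in $C^2$. The image curve is the graph of the function $\tilde\psi$ defined by
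$$\tilde\psi(A(\theta))=\chi(\theta)+\Delta(\theta,\chi(\theta)).$$
Therefore $\tilde\psi'-f'$ and $\tilde\psi''-f''$ are $o(1)$.

The image interval $A(g(J))$ has length $\Lambda\le C\lambda|J|\le C\min(\lambda|I|,\lambda^2/K)$. The unnormalised image density $\tilde\rho$ satisfies
$$\tilde\rho\le\frac C{\lambda|I|},\qquad|(\log\tilde\rho)'|\le\frac C{\lambda|I|}+\frac{CK}{\lambda^2}+o(1)\le\max\Big(1,\frac{C_1}\Lambda\Big)$$
for some constant $C_1\ge1$.

Cut the image interval into pieces of length $\min(1,\Lambda/C_1)$ and at most one shorter remainder. After normalisation each piece is a pair. At most $C$ of them are short, and each satisfies $p_j/|I_j|\le C/(\lambda|I|)$. Summing over the scales $\lambda\ge K^\varepsilon$ gives (6).

If $|I|=1$, the short pieces coming from $J$ have total mass at most $C\min(\lambda/K,1/\lambda)$. These bounds sum to $O(K^{-1/2})$. Finally, the expansion is at least $K^\varepsilon/C\ge K^{\varepsilon/2}$. ∎

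Now start with a full pair $\ell$. Apply Lemma 4, keep the full images, and apply the lemma again to the short ones. Stop after $m=\lceil2/\varepsilon\rceil$ steps and discard whatever is still short. All heights involved are $Y+O(1)$.

Let $Z_k$ be the sum of mass divided by length over the short pairs present after $k$ steps, and put $Z_0=1$. By (6), $Z_k\le K^{-k\varepsilon/2}$. So the total discarded mass is at most
$$CK^{\varepsilon-1}\sum_{k<m}Z_k+Z_m=O(K^{\varepsilon-1}).$$

We call the resulting full pairs $\ell_j$ the **children** of $\ell$. From now on, $J_j\subset I$ is the interval mapped onto $\ell_j$, $p_j$ is its mass, and $\tau_j\in[1,m]$ is the number of iterates used. We have shown
$$q(\ell):=1-\sum_jp_j\le CK^{\varepsilon-1},\qquad\sum_{\tau_j>1}p_j\le CK^{-1/2}.\tag{7}$$
The expansion on each $J_j$ is at least $K^{\varepsilon/2}\ge e$.

Fix a constant $D\ge B$ such that $|v_k-Y(\ell)|\le D$ for every point of every full pair $\ell$ and all $0\le k\le m$. In particular $|Y(\ell_j)-Y(\ell)|\le D$.

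For a function $u(v)$ define
$$\bar u(\ell)=\int u(v)\,d\ell,\qquad P\bar u(\ell)=\sum_jp_j\bar u(\ell_j),\qquad\mathcal Lu=\frac{\sigma^2}2\Big(u''+\frac{d-1}vu'\Big).$$

**Lemma 5.** *Let $\ell$ be full, let $u\in C^3[Y-D,Y+D]$, and let $U_i=\max|u^{(i)}|$ on that interval. Then*
$$P\bar u(\ell)-\bar u(\ell)=\mathcal Lu(Y)+O\Big(K^{\varepsilon-1}U_0+(K^{-1/2}+Y^{-2})U_1+(K^{-1/2}+Y^{-1})U_2+U_3\Big).\tag{8}$$

*Proof.* By (7),
$$P\bar u(\ell)=\int u(v_1)\,d\ell+O(K^{\varepsilon-1}U_0+K^{-1/2}U_1).$$
Put $\zeta=v_1-v_0=\Delta(g(t),Y)+O(Y^{-2})$. Taylor's formula at $Y$ gives
$$u(v_1)-u(v_0)=u'(Y)\zeta+u''(Y)\big((\psi-Y)\zeta+\tfrac12\zeta^2\big)+O(U_3).$$
By Lemma 3 and (5),
$$\int\zeta\,d\ell=\frac{(d-1)\sigma^2}{2Y}+O(K^{-1/2}+Y^{-2}).$$
In the same way, both $\int(\psi-Y)\zeta\,d\ell$ and $\int\zeta^2d\ell-\sigma^2$ are $O(K^{-1/2}+Y^{-1})$. ∎

Taking $u=v-Y$ gives
$$\sum_jp_j\big(Y(\ell_j)-Y\big)=O(K^{-1/2}+Y^{-1}).\tag{9}$$
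If $\alpha<1/2$, that is $\gamma>3$, we can choose $\varepsilon$ and $\delta\in(0,1)$ so that
$$K^{\varepsilon-1}\le Y^{-2-\delta},\qquad K^{-1/2}\le Y^{-1-\delta}.\tag{10}$$

## 5. The upper bounds in Theorem 2

For $a<L$, let $\mathcal C(a,L)$ be the set of points with $v_0\le a$ such that, for some $k\ge1$, we have $v_1,\dots,v_k>a$ and $v_k\ge L$.

**Lemma 6.** *The following hold for large $a$.*

1. *If $d=1$ and $0<p<\min(1,\frac{\gamma-1}2)$, then $\mu(\mathcal C(a,2a))\le Ca^{-p}$.*
2. *If $d=2$ and $\gamma>3$, then $\mu(\mathcal C(a,a^2))\le C/\log a$.*

*Proof.* The set $\mathcal C(a,L)$ is covered by the curves $\Gamma_V$ with $|V-a|\le2B$. On their union $d\mu\le Ca^{d-1}dt\,dV$.

Put $a'=a-3D$. Suppose we have a number $L'\in(a+2D,L-D)$ and a function $u\ge0$ on $[a',L'+D]$ such that $u\ge1$ on $[L'-D,L'+D]$ and
$$P\bar u(\ell)+q(\ell)\le\bar u(\ell)\quad\text{for all full pairs with }Y(\ell)\in[a-2D,L'].\tag{11}$$

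Follow a uniformly chosen point of $\Gamma_V$ through successive children. Stop when it is discarded or when the height leaves $[a-2D,L']$. Give the discarded state the value 1. By (11), the value of $\bar u$ along this process is a nonnegative supermartingale. So the probability of being discarded or of exiting above $L'$ is at most $\bar u(\Gamma_V)$.

A point of $\mathcal C(a,L)$ must do one of these two things. Indeed, its orbit stays below $L'+D<L$ until the process stops. An exit below $a-2D$ would therefore mean a return below $a$ before reaching $L$. Thus
$$\mu(\mathcal C(a,L))\le Ca^{d-1}\sup_{|V-a|\le2B}\bar u(\Gamma_V).$$

For statement 1, choose $\varepsilon$ with $(\gamma-1)(1-\varepsilon)>2p$. Take
$$L'=a+a^p,\qquad u=4z-z^2,\qquad z=(v-a')/a^p.$$
Then $\mathcal Lu=-\sigma^2a^{-2p}$, while $q(\ell)$ and the error in (8) are $o(a^{-2p})$. So (11) holds, and $\bar u(\Gamma_V)=O(a^{-p})$.

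For statement 2, use (10), fix $0<\eta<\delta$, and take
$$L'=a^2/2,\qquad u(v)=\frac{2\log(v/a')}{\log a}+(a')^{-\eta}-v^{-\eta}.$$
Then $\mathcal Lu=-\frac12\sigma^2\eta^2v^{-2-\eta}$ and $U_i=O(Y^{-i})$, uniformly in $a$. So $q(\ell)$ and the error in (8) are $O(Y^{-2-\delta})$, and (11) holds. Finally $\bar u(\Gamma_V)=O(1/(a\log a))$. ∎

For positive integers $R,N$ let
$$X=\{v_0\le R;\ \ v_k\ge v_*+1\text{ for all }k\ge0;\ \ v_k\ge R+3\text{ for all }k\ge N\}.$$
Every escaping orbit enters one of these countably many sets. It therefore suffices to show that each $X$ is null for the relevant measure. Constants may now depend on $R$ and $N$.

For large $n$ we have $\|DF\|\le n^\gamma$ on $\{v_*\le v\le R+1+Bn\}$. Put $r_n=n^{-2\gamma n}$. An orbit starting within $r_n$ of a point of $X$ stays within distance 1 of that point's orbit for $n$ steps. So the $r_n$-neighbourhood of $X$ lies in
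$$S_n=\{v_0\le R+1;\ \ v_k\ge v_*\text{ for }0\le k\le n;\ \ v_k\ge R+2\text{ for }N\le k\le n\}.$$
A maximal $r_n$-separated subset of $X$ then has at most $C\mu(S_n)/r_n^2$ points. Hence, for the functions $\Psi$ in parts (a) and (b),
$$\mathcal H[\Psi](X)\le C\liminf_{n\to\infty}\ \mu(S_n)\,\Psi(2\gamma n\log n).\tag{12}$$

No point belongs to more than $N$ of the sets $F^kS_n$, $0\le k\le n$. Indeed, suppose $F^kx=F^jy$ with $x,y\in S_n$ and $j<k$. Then $y=F^{k-j}x$, which forces $k-j<N$.

Let $R+1\le a<L$. A point of $S_n$ either stays below $L$ for $n$ steps or visits $\mathcal C(a,L)$ by time $n$. The multiplicity bound and the invariance of $\mu$ give
$$\mu(S_n)\le\frac Nn\,\mu\{v_*\le v<L\}+N\mu(\mathcal C(a,L)).$$

If $d=1$, take $a=n^{1/(1+p)}$ and $L=2a$. Lemma 6 gives $\mu(S_n)\le Cn^{-p/(1+p)}$. As $p$ increases to $\min(1,\frac{\gamma-1}2)$, the exponent $p/(1+p)$ tends to
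$$\min\Big(\frac12,\frac{\gamma-1}{\gamma+1}\Big)=\min\Big(\frac12,1-\alpha\Big).$$

If $d=2$ and $\gamma>3$, take $a=n^{1/5}$ and $L=a^2$. Then $\mu(S_n)\le C/\log n$.

Substituting these bounds in (12) proves the vanishing statements in (a) and (b). ∎

## 6. The lower bounds in Theorem 2

We use a standard slicing argument.

**Lemma 7.** *Let $h$ be a gauge function. Suppose that for every $V$ in a nondegenerate interval there is a nonzero finite measure $\nu_V$, carried by $X\cap\Gamma_V$, such that $\nu_V(U)\le C_Vh(r)/r$ for all discs $U$ of sufficiently small diameter $r$. Then $X$ has positive Hausdorff $h$-measure.*

*Proof.* Otherwise, since all our gauges are doubling, there are discs $U_i$ of diameters $r_i$ with $\sum h(r_i)<\infty$ that cover each point of $X$ infinitely often. The set of $V$ for which $\Gamma_V$ meets $U_i$ has length $O(r_i)$. Hence for almost every $V$,
$$\sum_{i:\,U_i\cap\Gamma_V\ne\emptyset}h(r_i)/r_i<\infty .$$
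For such $V$ we get $\sum\nu_V(U_i)<\infty$. Borel–Cantelli then gives $\nu_V(X)=0$, a contradiction. ∎

**Step 1: a subharmonic function.** Choose $u$ as follows, with $\eta>0$ small and $\beta\in(\frac{3-\gamma}2,1)$.

| Part | $u(v)$ | Order of $\mathcal Lu(v)$ |
|---|---|---|
| (a): $d=1$, $\gamma>3$ | $v^{1+\eta}$ | $v^{\eta-1}$ |
| (b): $d=2$, $\gamma>3$ | $(\log v)^{1+\eta}$ | $v^{-2}(\log v)^{\eta-1}$ |
| (c): $1<\gamma\le3$ | $\exp(v^\beta)$ | $v^{2\beta-2}u(v)$ |

In each case $\mathcal Lu>0$ for large $v$, and the error in (8) is $o(\mathcal Lu(Y))$. In (a) and (b) this follows from (10). In (c), choose $\varepsilon$ with $(\gamma-1)(1-\varepsilon)>2-2\beta$. Then
$$K^{\varepsilon-1}=o(Y^{2\beta-2}),\qquad K^{-1/2}=o(Y^{\beta-1}),\qquad U_i=O(Y^{i(\beta-1)}u(Y)),$$
which gives the claim. So there is $Y_*$ such that
$$P\bar u(\ell)\ge\bar u(\ell)+\tfrac12\mathcal Lu(Y(\ell))>\bar u(\ell)\qquad\text{whenever }Y(\ell)\ge Y_*.\tag{13}$$

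**Step 2: a transient chain.** Start from $\ell^0=\Gamma_V$. Move from a pair $\ell$ to its child $\ell_j$ with probability
$$p_j\,\bar u(\ell_j)/P\bar u(\ell).$$
Stop if the height drops below $Y_*$. Denote the chain by $(\ell^n)$ and its heights by $Y_n$.

Before stopping, (13) gives
$$\mathbb E\Big[\frac1{\bar u(\ell^{n+1})}\,\Big|\,\ell^n\Big]=\frac{\sum_jp_j}{P\bar u(\ell^n)}\le\frac1{\bar u(\ell^n)+\frac12\mathcal Lu(Y_n)} .$$
So $1/\bar u(\ell^n)$ is a positive supermartingale. The probability of stopping is therefore at most $u(Y_*+D)/\bar u(\Gamma_V)$, which is less than $1/2$ for large $V$.

The expected decrement of this supermartingale is bounded below while $Y_n$ lies in a compact subset of $[Y_*,\infty)$. Each such set is thus visited only finitely often, almost surely. Hence $Y_n\to\infty$ almost surely on the event that the chain never stops.

**Step 3: the speed of the chain.** In part (b) we use only $Y_n\le V+Dn$.

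Put $\kappa=1$ in part (a) and $\kappa=1-\beta$ in part (c). By (7) and the choice of $u$, we have $\bar u(\ell_j)/P\bar u(\ell)=1+O(Y^{-\kappa})$. Together with (9), this gives
$$\mathbb E[Y_{n+1}-Y_n\mid\ell^n]\le CY_n^{-\kappa}.$$

Fix $b>1/(1+\kappa)$, so that $b>1/2$. The increments of $Y_n$ are bounded by $D$. By Azuma's inequality and Borel–Cantelli, the martingale part of $Y_k$ is almost surely $o(n^b)$, uniformly for $k\le n$. Considering the last time $k\le n$ with $Y_k\le n^b/2$, we get
$$Y_n\le\tfrac12n^b+D+Cn^{1-b\kappa}+o(n^b)\le n^b$$
for all large $n$, almost surely.

Let $\Psi$ be any of the functions for which Theorem 2 asserts infinite measure. We can choose $\eta$ or $\beta$, and then $b$, so that almost surely
$$\bar u(\ell^n)\le\Psi(n)\quad\text{for all large }n.\tag{14}$$
In (a) this needs $b(1+\eta)<s$, which is possible for $s>1/2$. In (b) it needs $1+\eta<s$. In (c) it needs $b\beta<s$, which is possible because
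$$\frac\beta{2-\beta}\to\frac{3-\gamma}{1+\gamma}=2\alpha-1\qquad\text{as }\beta\downarrow\frac{3-\gamma}2 .$$

**Step 4: a mass distribution.** A path $\ell^0,\dots,\ell^n$ determines a closed interval $J^{(n)}$ of initial values of $t$, namely the part of $\Gamma_V$ that is mapped onto $\ell^n$. These intervals are nested along a path and have disjoint interiors for fixed $n$. They satisfy $|J^{(n)}|\le e^{-n}$.

The product of the masses $p_j$ along the path equals $|J^{(n)}|$. By (13), the probability of the path is
$$|J^{(n)}|\prod_{k=1}^n\frac{\bar u(\ell^k)}{P\bar u(\ell^{k-1})}\le|J^{(n)}|\,\frac{\bar u(\ell^n)}{\bar u(\ell^0)}.\tag{15}$$

An infinite path determines one point of $\Gamma_V$. During the $n$-th transition its orbit stays within $D$ of $Y_n$. So the point escapes if $Y_n\to\infty$.

Choose $n_0$ and an event of positive probability on which the chain never stops, $Y_n\to\infty$, and (14) holds for all $n\ge n_0$. Restrict the law of the chain to this event and push it forward to a measure $\nu_V$ on $\mathcal E\cap\Gamma_V$.

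Take a $t$-interval of small length $r$ and let $n=\lceil\log(1/r)\rceil$. The intervals $J^{(n)}$ that meet it have total length at most $3r$. By (14) and (15), its $\nu_V$-measure is at most
$$Cr\Psi(n)\le C'r\,\Psi(\log(1/r)).$$
Lemma 7 gives $\mathcal H[\Psi](\mathcal E)>0$.

Each range of $s$ is open. Positive measure for a smaller exponent implies infinite measure for a larger one, because the ratio of the gauges tends to infinity. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Fix $\varepsilon=1/4$ and use only children with $\tau_j=1$. By (7) they carry mass $1-o(1)$.

For a full pair put $y(\ell)=\int(\psi-f)\rho$. Then $|\psi-f-y(\ell)|\le\delta_0$ on $I$. By Lemma 2, $v_1-f(t_1)=v_0+o(1)$, and we also have $|J_j|=o(1)$. Hence $y(\ell_j)=\psi(t)+o(1)$ for $t\in J_j$, and so
$$|y(\ell_j)-y(\ell)-f(t)|\le2\delta_0\qquad(t\in J_j).$$

Call a child *rising* if $J_j$ meets $\{f>3\delta_0\}$, and *falling* if $J_j$ meets $\{f<-3\delta_0\}$. A rising child increases $y$ by an amount in $[\delta_0,B+2]$. A falling child decreases it by such an amount. Since $\rho\ge e^{-1}$, each of the two classes has mass at least some fixed $c_1>0$.

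Take $c=\delta_0$ and start from $\ell^0=\Gamma_V$ with $V\in[a_0,a_0+1]$. At step $n$, choose a rising child if $y(\ell^n)\le a_n$ and a falling child otherwise. Within the class, choose with probabilities proportional to $p_j$.

The difference $y(\ell^n)-a_n$ changes by at most $B+3$ at each step. It cannot decrease when it is nonpositive, and it cannot increase when it is positive. So it stays in $[-B-3,B+3]$. For large $a_*$ the construction therefore continues forever, and every resulting point satisfies $|v_n-a_n|\le C$ for all $n$.

A path of length $n$ has probability at most $c_1^{-n}|J^{(n)}|$. The expansion bound gives, for some fixed $\varepsilon'>0$,
$$|J^{(n)}|\le r_n:=\prod_{k<n}a_k^{-\varepsilon'}.$$
Given a small $r$, choose $n$ with $r_n\le r<r_{n-1}$. The hypothesis on $\sum\log a_k$ implies $n=o(\log(1/r))$. So the resulting probability measure on $\Gamma_V$ gives any interval of length $r$ mass at most
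$$3r\,c_1^{-n}=r^{1-o(1)}.$$
Lemma 7, with $h(r)=r^{2-\eta}$ and $\eta\in(0,1)$ arbitrary, shows that the dimension is 2.

Finally, the sequence $a_n=a_*+c\operatorname{dist}(n,\{j^2:j\ge0\})$ satisfies the hypotheses, and every orbit that follows it is oscillatory. ∎
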